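\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\Large Ultradiscretization of solvable chaotic maps in arbitrary dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every tent map of a convex polytope, in any dimension $r$, is the ultradiscrete limit of a rational map in $r$ variables which is solvable by theta functions. The solutions converge together with the map, with an error of order $\epsilon$ which is uniform in time. On the whole of $\mathbb{R}^r$, the limit map is semiconjugate to the tent map by the nearest point projection onto the polytope. Conversely, the degenerating Latt\`es maps of $\PP^r$ yield, in suitable coordinates, exactly the tent maps associated with the root systems $A_r$ and $C_r$.
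\end{abstract}

\section{Introduction}

Our starting point is the map of the plane
\begin{equation}\label{ex:map}
x_{n+1}=\frac{2(1-k^2)y_n}{D_n},\qquad
y_{n+1}=\frac{x_n^2-2y_n-1-k^2y_n^2}{D_n},
\end{equation}
where $D_n=1-k^2(x_n^2-2y_n)+k^2y_n^2$. Its general solution is
\[
x_n=\cd u_n+\cd v_n,\quad y_n=\cd u_n\cd v_n,\quad (u_{n+1},v_{n+1})=(u_n+v_n,u_n-v_n),
\]
with Jacobi's function $\cd={\rm cn}/{\rm dn}$ of modulus $k$. This follows from the classical formulas
\[
\cd(u\pm v)=\frac{\cd u\cd v\mp\sn u\sn v}{1\mp k^2\sn u\sn v\cd u\cd v},\qquad
\sn^2u=\frac{1-\cd^2u}{1-k^2\cd^2u}.
\]
Let us apply the \textit{ultradiscretization} \cite{TTMS}: we put $x=e^{X/\epsilon}$, $y=e^{Y/\epsilon}$, $k=e^{-L/\epsilon}$ with $L>0$, and keep the dominant terms as $\epsilon\to+0$. The result is
\begin{equation}\label{ex:ud}
\begin{aligned}
X_{n+1}&=Y_n-2\max(0,X_n-L,Y_n-L),\\
Y_{n+1}&=\max(0,2X_n,Y_n,2Y_n-2L)-2\max(0,X_n-L,Y_n-L).
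\end{aligned}
\end{equation}
Write $X=U_1$ and $Y=U_1+U_2$. On the triangle $0\le U_2\le U_1\le L$, (\ref{ex:ud}) becomes
\[
(U_1,U_2)\longmapsto\bigl(L-|U_1+U_2-L|,\ U_1-U_2\bigr),
\]
which folds the triangle in half and stretches the half back onto the whole. This is the two-dimensional tent map of \cite{PT}.

In general, let $\Delta\subset\mathbb{R}^r$ be a compact convex polytope of dimension $r$. We call a continuous map $T:\Delta\to\Delta$ a \textit{tent map} if $\Delta$ is a union of finitely many polytopes with disjoint interiors (the \textit{cells}), each of which is mapped by $T$ onto $\Delta$ by a similarity, with a common ratio greater than $1$. Hoffman and Withers \cite{HW} related such foldings to affine Weyl groups. They and Veselov \cite{Ves} constructed polynomial maps conjugate to the standard foldings, which generalize the logistic map.

Kajiwara, Nobe and Tsuda \cite{KNT} found that the Schr\"oder map, given by the duplication of $\sn^2$, and its solution ultradiscretize to the tent map of an interval and its solution. They also treated the triplication. A map in two variables was studied in \cite{KKNT} (see also \cite{Nobe}); it has a conserved quantity, so that each orbit lies on a curve. In non-archimedean dynamics, Favre and Rivera-Letelier showed that the Latt\`es maps of $\PP^1$ with bad reduction act on a segment as tent maps \cite[\S5.1]{FR1}, and proved a rigidity theorem for such behaviour \cite{FR2}. Degenerating sequences of Latt\`es maps of $\PP^1$ are analysed in \cite{FG}. In higher dimensions, Latt\`es maps are well known \cite{Dup,Rong}. The spaces on which we work are Looijenga's weighted projective spaces \cite{Loo,BS}, and their non-archimedean skeleta are described by a theorem of Gross, Kuhrs, Ulirsch and Zakharov \cite{GKUZ}. To our knowledge, the ultradiscrete limit of the maps on these spaces, and of their orbits, has not been determined for $r\ge2$.

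The aim of this article is to determine it, which answers the question on higher-dimensional solvable chaotic maps raised at the end of \cite{KNT}. We prove the following.
\begin{enumerate}
\item Every tent map $T$ in dimension $r$ is the restriction to $\Delta$ of the ultradiscrete limit $F$ of a solvable rational map in $r$ variables (Theorems \ref{thm:map} and \ref{thm:all}).
\item On all of $\mathbb{R}^r$ we have $\rho\circ F=T\circ\rho$, where $\rho$ is the nearest point projection onto $\Delta$ (Theorem \ref{thm:map}).
\item The positive solutions stay within $O(\epsilon)$ of orbits of $T$ for all time. The same holds for the complex solutions after applying $\rho$ (Theorem \ref{thm:sol}).
\item Every Latt\`es map of $\PP^r$ which is sufficiently degenerate belongs to one of our families, of type $A_r$ or $C_r$ (Theorem \ref{thm:converse}).
\end{enumerate}
No explicit multiplication formula is needed in the proofs, and the rational maps are not required to be subtraction-free.

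\section{Ultradiscretization of the maps associated with root systems}

We first fix the notation for root systems \cite{Bou}. Let $R$ be an irreducible reduced root system in a Euclidean space $V$ of dimension $r$, whose long roots have squared length $2$. Let $\beta_1,\dots,\beta_r$ be the simple roots, $\beta_j^\vee=2\beta_j/|\beta_j|^2$ the simple coroots, and $\omega_1,\dots,\omega_r$ the basis dual to the $\beta_j^\vee$. The coroot lattice $Q^\vee=\bigoplus\mathbb{Z}\beta_j^\vee$ is even, and is contained in the root lattice and in its own dual $\Lambda=\bigoplus\mathbb{Z}\omega_j$. We write the highest root as $\tilde\beta=\sum_{j=1}^ra_j\beta_j^\vee$, and put $a_0=1$, $\omega_0=0$. We identify $V$ with $\mathbb{R}^r$ by the coordinates $X_j=\ip{\omega_j}{X}$, so that $X=\sum X_j\beta_j^\vee$.

Let $W$ be the Weyl group and $\Gamma=W\ltimes Q^\vee$ the affine Weyl group. Each $\Gamma$-orbit meets the alcove $\Delta$ in exactly one point, which defines the folding $\sigma:V\to\Delta$. The alcove is the simplex with vertices $v_j=\omega_j/a_j$ $(0\le j\le r)$ and barycentric coordinates
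\[
t_0(U)=1-\ip{\tilde\beta}{U},\qquad t_j(U)=a_j\ip{\beta_j^\vee}{U}\quad(1\le j\le r).
\]
The outward normals of its facets are $\nu_0=\tilde\beta$ and $\nu_j=-\beta_j^\vee$. We put $t(U)=\min_jt_j(U)$. Since reflecting a point in a wall which separates it from $U$ brings it closer to $U$, we have
\begin{equation}\label{near}
|U-gp|\ge|U-p|\qquad(U,p\in\Delta,\ g\in\Gamma).
\end{equation}

Let $\alpha(U)=MU+b$ be a similarity of ratio $\sqrt\kappa$ such that $\alpha\Gamma\alpha^{-1}\subset\Gamma$, and put
\begin{equation}\label{T}
T=\sigma\circ\alpha:\Delta\to\Delta.\qquad\text{Then}\quad\sigma\circ\alpha=T\circ\sigma\ \text{ on }V.
\end{equation}
The basic example is $\alpha(U)=mU$ with an integer $m\ge2$. The assumption on $\alpha$ implies
\begin{equation}\label{arith}
MWM^{-1}=W,\quad MQ^\vee\subset Q^\vee,\quad {}^t\!M\Lambda\subset\Lambda,\quad\kappa\in\mathbb{Z},\quad b\in\Lambda.
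\end{equation}
Indeed, the first two follow by looking at linear parts and at translations, and the third by duality. The fourth follows from $\kappa=|M\tilde\beta|^2/2$. Finally, $\alpha W\alpha^{-1}\subset\Gamma$ gives $b-wb\in Q^\vee$ for $w\in W$. Taking simple reflections we get $\ip{\beta_j}{b}\in\mathbb{Z}$, hence $\ip{\beta_j^\vee}{b}\in\mathbb{Z}$.

We now construct the rational map. Let $q$ be a complex number with $|q|=e^{-1/\epsilon}$, $0<\epsilon\le1$, and fix a value of $\log q$ (the real one if $q>0$). For $z$ in the torus $\TT=(\mathbb{C}^*)^r$ and $\lambda=\sum n_j\omega_j\in\Lambda$ we put
\[
z^\lambda=\prod_{j=1}^rz_j^{n_j},\qquad \Log z=(\epsilon\log|z_1|,\dots,\epsilon\log|z_r|)\in V.
\]
For $\gamma\in V$, define $q^\gamma\in\TT$ by $(q^\gamma)^\lambda=q^{\ip{\lambda}{\gamma}}$. The element $U\mapsto wU+\gamma$ of $\Gamma$ acts on $\TT$ by $z\mapsto q^{-\gamma}w(z)$, and $\alpha$ lifts to the map $\hat\alpha$ given by
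\[
(\hat\alpha z)^\lambda=q^{-\ip{\lambda}{b}}z^{{}^t\!M\lambda}.
\]
The map $\Log$ is $\Gamma$-equivariant, and $\Log\circ\,\hat\alpha=\alpha\circ\Log$. Below, positive constants $C,c$ and the constants in $O(\cdot)$ depend only on $R$ and $\alpha$ unless stated otherwise.

For $\ell\ge1$, let $\mathcal{H}_\ell$ be the space of $W$-invariant holomorphic functions on $\TT$ satisfying
\[
f(q^{-\gamma}z)=q^{-\ell|\gamma|^2/2}z^{\ell\gamma}f(z)\qquad(\gamma\in Q^\vee).
\]
For $f=\sum_\mu b_\mu q^{|\mu|^2/2\ell}z^\mu$, these conditions say that $b_\mu$ depends only on the $\Gamma$-orbit of $\mu/\ell$. Hence the theta functions
\begin{equation}\label{theta}
\Theta_{\ell,\lambda}(z)=\sum_{\mu\in W\lambda+\ell Q^\vee}q^{(|\mu|^2-|\lambda|^2)/2\ell}z^\mu,\qquad\lambda\in\Lambda\cap\ell\Delta,
\end{equation}
form a basis of $\mathcal{H}_\ell$. The exponents of $q$ in (\ref{theta}) are integers because $Q^\vee$ is even, and are non-negative by (\ref{near}). We put
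\[
\Theta_j=\Theta_{a_j,\omega_j}\quad(0\le j\le r),\qquad x_j(z)=\frac{\Theta_j(z)}{\Theta_0(z)^{a_j}}\quad(1\le j\le r).
\]
The functions $x_j$ are $\Gamma$-invariant, and $x=(x_1,\dots,x_r)$ will be our dependent variable.

The main estimate is as follows. Let $U=\Log z\in\Delta$. The term of $z^{-\omega_j}\Theta_j(z)$ with $\mu=a_jp$, $p\in\Gamma v_j$, has absolute value
\[
\exp\Bigl[-\frac{a_j}{2\epsilon}\bigl(|U-p|^2-|U-v_j|^2\bigr)\Bigr],
\]
and the term with $p=v_j$ equals $1$. The function $|U-p|^2-|U-v_j|^2$ is affine in $U$. It is non-negative at all vertices by (\ref{near}), and equals $|p-v_j|^2$ at $v_j$. It is therefore at least $t_j(U)|p-v_j|^2$ on $\Delta$. Summing over $p\ne v_j$, we obtain
\begin{equation}\label{key}
\bigl|z^{-\omega_j}\Theta_j(z)-1\bigr|\le Ce^{-c\,t_j(U)/\epsilon}\qquad(U=\Log z\in\Delta).
\end{equation}
(For $t_j(U)\le\epsilon$, bound the sum instead by its value at $\epsilon=1$, which is bounded on $\Delta$.) We fix $C_0$ so that the right-hand side is at most $1/2$ when $t_j(U)\ge C_0\epsilon$. From now on $\epsilon$ is sufficiently small, and in particular $(r+1)C_0\epsilon\le1/2$.

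The next statement is Looijenga's theorem \cite{Loo,BS}. We include a proof, since we need it for these particular generators.

\begin{proposition}\label{prop:loo}
The functions $\Theta_0^\ell x^\lambda$ $(\lambda\in\Lambda\cap\ell\Delta)$ form a basis of $\mathcal{H}_\ell$ for every $\ell$. The map $[\Theta_0:\dots:\Theta_r]$ induces an isomorphism from $\TT/\Gamma$ onto the weighted projective space $\PP(a_0,\dots,a_r)$.
\end{proposition}
\begin{proof}
These functions are exactly the monomials in $\Theta_0,\dots,\Theta_r$ of weighted degree $\ell$, and their number is $\dim\mathcal{H}_\ell$. Take $z^\circ$ such that $\Log z^\circ$ is the barycentre of $\Delta$, and put $z_j=z_j^\circ e^{w_j}$ with $|w_j|\le1$. By (\ref{key}) we have $x_j/z_j^\circ=e^{w_j}+O(e^{-c/\epsilon})$. By Cauchy's estimate, the Jacobian of $x$ at $z^\circ$ does not vanish for small $\epsilon$. Thus the $x_j$ are algebraically independent, and the first assertion follows. It shows that $\mathbb{C}[\Theta_0,\dots,\Theta_r]$ is a polynomial ring, and is the ring of $W$-invariant sections of the powers of an ample line bundle on the abelian variety $A=\TT/q^{Q^\vee}$. Taking Proj gives $A/W\cong\PP(a_0,\dots,a_r)$.
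\end{proof}

The set $S_i=\alpha^{-1}(\Gamma v_i)$ is $\Gamma$-invariant, and $S_i\cap\Delta=T^{-1}(v_i)$. For $p\in S_i$ we have $\kappa a_ip={}^t\!M(a_i\alpha(p)-a_ib)\in\Lambda$ by (\ref{arith}). Substituting $\mu=a_i(Mp+b)$ in (\ref{theta}), we find
\[
\Theta_i(\hat\alpha z)=\bigl(q^{-|b|^2/2}z^{{}^t\!Mb}\bigr)^{a_i}G_i(z),
\]
where
\begin{equation}\label{G}
G_i=\sum_{p\in S_i}q^{a_i(\kappa|p|^2-|v_i|^2)/2}z^{\kappa a_ip}
=\sum_{p\in T^{-1}(v_i)}q^{a_i(\kappa|p|^2-|v_i|^2)/2}\,\Theta_{\kappa a_i,\kappa a_ip}.
\end{equation}
By Proposition \ref{prop:loo} there are unique polynomials $f_i(x)=\sum_\lambda c_{i,\lambda}x^\lambda$ such that $G_i=\Theta_0^{\kappa a_i}f_i(x)$. We thus obtain the rational map
\begin{equation}\label{phi}
x^{(n+1)}=\phi(x^{(n)}),\qquad\phi_j=\frac{f_j}{f_0^{a_j}}\quad(1\le j\le r),
\end{equation}
which satisfies $\phi(x(z))=x(\hat\alpha z)$. It is induced by an affine endomorphism of $A$ of degree $\kappa^r$. By Proposition \ref{prop:loo} every initial value has the form $x(z)$, so the general solution of (\ref{phi}) is
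\begin{equation}\label{sol}
x^{(n)}=x(\hat\alpha^nz),\qquad z\in\TT.
\end{equation}

Before taking the limit, we compare $\Log x(z)$ with $\Log z$. Let $\rho:V\to\Delta$ be the nearest point projection; it is $1$-Lipschitz. Part (c) below is an archimedean analogue, for affine Weyl groups, of Kottwitz's description of Newton points by the projection onto the Weyl chamber \cite{Kot}.

\begin{lemma}\label{lem}
Let $z\in\TT$ and $U=\sigma(\Log z)$.
\begin{enumerate}
\item[(a)] If $t(U)\ge C_0\epsilon$, then $x(z)\in\TT$ and $|\Log x(z)-U|\le C\epsilon e^{-c\,t(U)/\epsilon}$.
\item[(b)] If $q$ and all $z_j$ are positive, then $x(z)$ is positive and $|\Log x(z)-U|\le C\epsilon$.
\item[(c)] If no $\Theta_j$ vanishes at $z$, then $|\rho(\Log x(z))-U|\le C\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
By $\Gamma$-invariance we may assume $\Log z=U$. Put $X=\Log x(z)$ and $d_j=-\epsilon\log|z^{-\omega_j}\Theta_j(z)|$. Then $X_j=U_j-d_j+a_jd_0$, that is,
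\begin{equation}\label{normal}
X-U=\sum_{j=0}^rd_j\nu_j.
\end{equation}
Part (a) follows from (\ref{key}). In case (b) all terms of $\Theta_j$ are positive, so $1\le z^{-\omega_j}\Theta_j\le C$ and $d_j=O(\epsilon)$.

For (c), let $J=\{j:t_j(U)<C_0\epsilon\}$. By (\ref{key}) we have $d_j\ge-C\epsilon$ for all $j$, and $|d_j|\le C\epsilon$ for $j\notin J$. Put
\[
U'=\frac{\sum_{j\notin J}t_j(U)v_j}{\sum_{j\notin J}t_j(U)},\qquad X'=U'+\sum_{j\in J}\max(d_j,0)\,\nu_j.
\]
Then $U'-U=O(\epsilon)$, and $X'-X=O(\epsilon)$ by (\ref{normal}). The point $U'$ lies on the facets $t_j=0$ for $j\in J$, so $X'-U'$ is in the normal cone of $\Delta$ at $U'$. Hence $\rho(X')=U'$, and $\rho(X)=U+O(\epsilon)$.
\end{proof}

Let us take the limit of the map. The matrix which expresses the basis $\Theta_0^\ell x^\lambda$ in terms of (\ref{theta}) has as its entries the coefficients of $z^{\lambda'}$ $(\lambda'\in\Lambda\cap\ell\Delta)$ in $\Theta_0^\ell x^\lambda$. These are holomorphic in $|q|<1$, and the determinant is not identically zero by Proposition \ref{prop:loo}. In view of (\ref{G}), each $c_{i,\lambda}$ is therefore meromorphic at $0$ in a root of $q$. Discarding those which vanish identically, we get rational numbers $E_{i,\lambda}$ with $\epsilon\log|c_{i,\lambda}|=E_{i,\lambda}+O(\epsilon)$. We put
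\begin{equation}\label{F}
H_i(X)=\max_\lambda\bigl(E_{i,\lambda}+\ip{\lambda}{X}\bigr),\qquad F_j=H_j-a_jH_0.
\end{equation}
Let $Z$ be the set of $X$ at which one of these maxima is attained more than once. It is closed and contained in finitely many hyperplanes. When $\Log x$ stays in a compact set $K\subset V\setminus Z$, a single term of $f_i(x)$ exponentially dominates the others, whatever their signs. Hence, for $\epsilon$ small depending on $K$,
\begin{equation}\label{dom}
\epsilon\log|f_i(x)|=H_i(\Log x)+O(\epsilon).
\end{equation}

We can find $H_i$ on $\Delta$ without knowing the coefficients. Fix $X\in\Delta\setminus Z$, take $q>0$, and let $z=e^{X/\epsilon}$ be the positive point with $\Log z=X$. Then $\Log x(z)\to X$ by Lemma \ref{lem}(b), and $1\le\Theta_0(z)\le C$. So $H_i(X)=\lim\epsilon\log G_i(z)$ by (\ref{dom}). Now (\ref{G}) is a Gaussian sum of positive terms,
\[
G_i(z)=\sum_{p\in S_i}\exp\Bigl[\frac{a_i}{2\epsilon}\bigl(\kappa|X|^2+|v_i|^2-\kappa|X-p|^2\bigr)\Bigr],
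\]
so the limit is given by a point of $S_i$ nearest to $X$. By (\ref{near}), such a point can be found in $S_i\cap\Delta$. Also by (\ref{near}), the minimum of $\kappa|X-p|^2=|\alpha(X)-\alpha(p)|^2$ is $|T(X)-v_i|^2$. This gives
\begin{align}
H_i(X)&=a_i\max_{p\in T^{-1}(v_i)}\Bigl(\kappa\ip{p}{X}-\frac{\kappa|p|^2-|v_i|^2}{2}\Bigr)\label{H1}\\
&=\frac{a_i}{2}\bigl(\kappa|X|^2+|v_i|^2-|T(X)-v_i|^2\bigr).\label{H2}
\end{align}
By continuity these hold on all of $\Delta$. From (\ref{H2}) we get $F_j(X)=a_j\ip{v_j}{T(X)}=T(X)_j$.

Next let $X$ be any point of $V\setminus Z$. Choose $z$, depending on $\epsilon$, with $x(z)=e^{X/\epsilon}$, and put $U=\sigma(\Log z)$. By (\ref{dom}) no $f_i$ vanishes at $x(z)$, so no $\Theta_i$ vanishes at $z$ or at $\hat\alpha z$. We apply Lemma \ref{lem}(c) at both points and use (\ref{T}) and (\ref{dom}):
\[
\rho(X)=U+O(\epsilon),\qquad\rho(F(X))=T(U)+O(\epsilon).
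\]
Since $T$ is Lipschitz, letting $\epsilon\to+0$ gives $\rho(F(X))=T(\rho(X))$. This extends to $Z$ by continuity. We have proved the following.

\begin{theorem}\label{thm:map}
The map (\ref{phi}) has the ultradiscrete limit $F$ given by (\ref{F}). Namely, for $\Log x$ in a compact set $K\subset V\setminus Z$ and $\epsilon$ small depending on $K$,
\[
\Log\phi(x)=F(\Log x)+O(\epsilon),
\]
uniformly in the arguments of $q$ and of the $x_j$. On $\Delta$ we have $F=T$, with the explicit max-plus expression (\ref{H1}). On the whole of $V$ we have $\rho\circ F=T\circ\rho$.
\end{theorem}

The dynamics of $F$ splits accordingly. On $\Delta$ it is the map $T$. A point outside $\Delta$ projects to $\partial\Delta$, which $T$ preserves because $\alpha$ sends mirrors to mirrors. Its orbit thus never enters the interior of $\Delta$, and its projection follows an orbit of $T$ on the boundary.

We turn to the limit of the solution. By (\ref{T}), the point $U^{(n)}=\sigma(\alpha^n\Log z)$ satisfies $U^{(n+1)}=T(U^{(n)})$. Lemma \ref{lem} applies to $\hat\alpha^nz$ with constants independent of $n$, and compares (\ref{sol}) with $U^{(n)}$ at all times.

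In the positive case the lemma also removes the exceptional set $Z$ from the interior of $\Delta$. Let $q>0$ and put $h(U)=\Log x(e^{U/\epsilon})$ for $U\in\Delta$. Then $|h(U)-U|\le C_1\epsilon$ for some constant $C_1$, and $h$ is injective by Proposition \ref{prop:loo}. The map $F_\epsilon(X)=\Log\phi(e^{X/\epsilon})$ satisfies $F_\epsilon\circ h=h\circ T$, which gives $F_\epsilon=F+O(\epsilon)$ on $h(\Delta)$ since $F$ is Lipschitz. If the closed ball of radius $C_1\epsilon$ about $X$ lies in $\Delta$, then $U\mapsto X+U-h(U)$ maps this ball to itself. By Brouwer's theorem it has a fixed point, so $X\in h(\Delta)$. We summarize these facts.

\begin{theorem}\label{thm:sol}
Let $x^{(n)}$ be the solution (\ref{sol}), and let $U^{(n)}=T^n(\sigma(\Log z))$. The following estimates hold with constants independent of $n$ and $z$.
\begin{enumerate}
\item If $q$ and $z$ are positive, then $|\Log x^{(n)}-U^{(n)}|\le C\epsilon$ for all $n\ge0$.
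\item For arbitrary $q$ and $z$, we have $|\rho(\Log x^{(n)})-U^{(n)}|\le C\epsilon$ whenever $x^{(n)}\in\TT$. If $t(U^{(n)})\ge C_0\epsilon$, then $|\Log x^{(n)}-U^{(n)}|\le C\epsilon e^{-c\,t(U^{(n)})/\epsilon}$.
\item If $q>0$, the set $h(\Delta)$ is invariant under $F_\epsilon$ and contains all points of $\Delta$ at distance at least $C_1\epsilon$ from $\partial\Delta$. On this set $F_\epsilon=h\circ T\circ h^{-1}$ and $|F_\epsilon-F|\le C\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item The order $\epsilon$ cannot be improved. For $\alpha(U)=2U$ and $z=(1,\dots,1)$ we have $U^{(n)}=0$, while $\lim_{q\to+0}x_j^{(n)}\ge|W\omega_j|\ge2$.
\item The Haar measure of $A$ induces a $\phi$-invariant probability measure $\mu_q$. For a bounded Lipschitz function $\psi$ on $V$, the integral $\int\psi(\Log x)\,d\mu_q$ differs from the mean of $\psi$ over $\Delta$ by $O(\epsilon)$, with a constant depending on $\psi$. Indeed, $\sigma(\Log z)$ is uniformly distributed on $\Delta$, and Lemma \ref{lem}(a) applies outside a set of measure $O(\epsilon)$.
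\item For $R=A_1$ we have $x=\xi(z)=\sum_nq^{n^2+n}z^{2n+1}/\sum_nq^{n^2}z^{2n}$. The ratio $\eta=\xi(z)/\xi(1)$ is the function $\cd$ with nome $q$, where $k^2\sim16q$ and $\xi(1)\to2$. The substitution $\eta\mapsto(1+k)(\eta-1)/(2-2k\eta)$ turns its duplication into the transformed Schr\"oder map of \cite{KNT}, with $k'^2=4k/(1+k)^2$. That form has a pole exactly at the crease of the tent, so the convergence there is not uniform. Theorem \ref{thm:sol} shows that the variable $x$ has no such defect.
\item For $R=C_2$ we have $x_1=\xi(z_1)+\xi(z_2/z_1)$ and $x_2=\xi(z_1)\xi(z_2/z_1)$. Taking $\alpha(U_1,U_2)=(U_1+U_2,U_1-U_2)$ in orthogonal coordinates, we recover (\ref{ex:map}) in the variables $x_1/\xi(1)$, $x_2/\xi(1)^2$, and (\ref{ex:ud}) with $L=1/2$.
\end{enumerate}
\end{remark}

The construction extends to a product $\Gamma=\prod_s\Gamma_s$ of irreducible affine Weyl groups acting on $V=\bigoplus_sV_s$. The $V_s$ are the only irreducible $W$-submodules of $V$, and $M$ normalizes $W$, so $M$ permutes them. Thus $\alpha$ consists of similarities $\alpha_s:V_{s'}\to V_s$ with $\alpha_s\Gamma_{s'}\alpha_s^{-1}\subset\Gamma_s$, whose linear parts conjugate $W_{s'}$ onto $W_s$. We rescale each $V_s$ to our normalization, which does not affect $\rho$. The derivation of (\ref{arith}), (\ref{G}) and Theorem \ref{thm:map} does not use that the source and the target of $\alpha$ coincide. It applies to $\alpha_s$, with the theta functions of $V_{s'}$ at $z$ and those of $V_s$ at $\hat\alpha_sz$. Collecting the components, we get a rational map in $\dim V$ variables. Lemma \ref{lem} holds on each factor, so Theorems \ref{thm:map} and \ref{thm:sol} hold for this map, with $t$ the minimum over all factors.

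\section{Geometric description in terms of tropical abelian varieties}

In \cite{KNT} the tent map is identified with the duplication on the Jacobian of a tropical curve. In our setting this role is played by the tropical abelian variety $V/Q^\vee=(\mathbb{R}/\mathbb{Z})\otimes Q^\vee$. The ultradiscrete limits of the $\Theta_j$ are the tropical theta functions (cf.\ \cite{MZ})
\[
\vartheta_j(U)=a_j\max_{p\in\Gamma v_j}\Bigl(\ip{p}{U}-\frac{|p|^2-|v_j|^2}{2}\Bigr)
=\frac{a_j}{2}\bigl(|U|^2+|v_j|^2-|\sigma(U)-v_j|^2\bigr).
\]
Hence $\vartheta_j-a_j\vartheta_0$ is the $j$-th coordinate of $\sigma$. These functions realize the quotient of $V/Q^\vee$ by $W$ as the alcove, and $T$ is the quotient of the affine endomorphism $\alpha$. The general solution of the ultradiscrete map on $\Delta$ reads
\[
X_j^{(n)}=\vartheta_j(\alpha^nU)-a_j\vartheta_0(\alpha^nU),\qquad U\in V.
\]

We next show that every tent map has this description. The argument is essentially the classification of foldable figures in \cite{HW}. Let $T:\Delta\to\Delta$ be a tent map as defined in Section 1. Suppose that two cells, mapped by the similarities $\alpha_1$ and $\alpha_2$, meet in a set of dimension $r-1$ spanning a hyperplane $P$. By continuity of $T$, the isometry $\alpha_1^{-1}\alpha_2$ fixes $P$ pointwise. It carries the second cell onto the first, so it is the reflection in $P$. Thus adjacent cells are mirror images of each other in a common facet.

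The same holds for $T^n$, which for large $n$ has a cell in the interior of $\Delta$. Take a face of codimension two of this cell, with dihedral angle $\theta$. Successive reflections in the facets through this face produce cells which surround it without overlapping. So $N\theta=2\pi$ for an integer $N$, and $N$ is even because the orientations of the similarities alternate. All dihedral angles of $\Delta$ are therefore submultiples of $\pi$. By Coxeter's theorem, the reflections in the facets of such a polytope generate a discrete group $\Gamma$ with fundamental domain $\Delta$. Up to the choice of the origin and the scale of each factor, $\Gamma$ is a product of irreducible affine Weyl groups (\cite[Ch.~6]{Dav}, \cite[Ch.~VI, \S2.5]{Bou}).

Let $\alpha$ be the similarity of one cell of $T$. Passing to an adjacent cell composes the similarity with the reflection in a facet of $\Delta$. Hence every cell is mapped by $g\alpha$ for some $g\in\Gamma$, that is, $T=\sigma\circ\alpha$. Moreover $\alpha(\Delta)$ is a union of alcoves, so its facets lie in mirrors of $\Gamma$. The reflections in these facets generate $\alpha\Gamma\alpha^{-1}$, which is thus contained in $\Gamma$. Together with Section 2, this gives our main result.

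\begin{theorem}\label{thm:all}
Let $T$ be any tent map of a convex polytope of dimension $r$. After an affine change of coordinates, $T$ is the restriction of the ultradiscrete limit of a rational map in $r$ variables whose general solution is given by theta functions. The map and its solutions converge as stated in Theorems \ref{thm:map} and \ref{thm:sol}.
\end{theorem}

We finally consider the converse problem. A morphism $f:\PP^r\to\PP^r$ of algebraic degree $d\ge2$ is a \textit{Latt\`es map} if $f\circ\Pi=\Pi\circ g$, where $g$ is an affine endomorphism of an abelian variety $A$ and $\Pi:A\to A/G\cong\PP^r$ is the quotient by a finite group. For $R=A_r$ or $C_r$ all $a_j$ equal $1$, so (\ref{phi}) is a Latt\`es map with $d=\kappa$ when $\kappa>1$. We use two published results.
\begin{enumerate}
\item[(A)] If $G$ contains no translations, is generated by elements having fixed points, and $A/G$ is smooth, then $G$ fixes a point \cite[Theorem 1.1]{AL2}.
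\item[(B)] If $G$ fixes the origin and $A/G\cong\PP^r$, then $A\cong E^r$ for an elliptic curve $E$, and one of the following holds. Either $G=\mathcal{C}^r\rtimes\mathfrak{S}_r$ with $1\ne\mathcal{C}\subset{\rm Aut}(E,0)$; or $G=\mathfrak{S}_{r+1}$ acts on the points of $E^{r+1}$ with sum zero; or $r=2$ and $E=\mathbb{C}/\mathbb{Z}[i]$. This is \cite[Theorem 1.1]{AL1} for $r\ge3$ and \cite{ALQ} for $r=2$, and is clear for $r=1$.
\end{enumerate}

Let $f$ be a Latt\`es map. For each $w\in G$ there is $w'\in G$ with $gw=w'g$, and $w'$ is a translation if $w$ is. We may therefore divide $A$ by the translations in $G$. Since $\PP^r$ is simply connected, $G$ is generated by elements having fixed points, and (A) and (B) attach an elliptic curve $E$ to $f$. Suppose that $|j(E)|$ is large. Then $E=\mathbb{C}^*/q^{\mathbb{Z}}$ with $\epsilon$ small, and ${\rm Aut}(E,0)=\{\pm1\}$. So (B) says that $A=\TT/q^{Q^\vee}$ and $G=W$, for $R=C_r$ or $A_r$.

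The linear part of $g$ is a matrix over ${\rm End}(E)$ which normalizes $W$. As $W$ is absolutely irreducible, the solutions $N$ of $Nw=w'N$ $(w\in W)$ form a line defined over $\mathbb{Q}$. Hence the linear part is $\eta M$, where $M$ is a primitive integer matrix and $\eta\in{\rm End}(E)$. Comparing degrees gives $|\eta|^{2r}(\det M)^2=d^r$, so $|\eta|^2\le d$. Write $E=\mathbb{C}/(\mathbb{Z}+\mathbb{Z}\tau)$ with ${\rm Im}\,\tau=1/(2\pi\epsilon)$. Since $\eta\in\mathbb{Z}+\mathbb{Z}\tau$, it is an integer as soon as ${\rm Im}\,\tau>\sqrt d$, and we absorb it into $M$. By irreducibility $M$ is a similarity, and its ratio is $\sqrt d$.

The point $g(0)$ is fixed by $W$. Write it as $\zeta q^{-b}$ with $b\in V$ and $|\zeta_j|=1$. Then $b-wb\in Q^\vee$ and $w\zeta=\zeta$ for all $w\in W$. The first condition shows that $\alpha(U)=MU+b$ satisfies $\alpha\Gamma\alpha^{-1}\subset\Gamma$. The second shows that $\zeta^\beta=1$ for all roots $\beta$. Hence the $\zeta_j$ are roots of unity, and $x(\zeta z)=\zeta x(z)$ by (\ref{theta}). Since $g=\zeta\hat\alpha$, the map $f$ is conjugate to $\zeta\phi$ by an automorphism of $\PP^r$. There are only finitely many choices of $M$, of $b$ modulo $Q^\vee$, and of $\zeta$, and the factor $\zeta$ is invisible to $\Log$. We conclude as follows.

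\begin{theorem}\label{thm:converse}
For each $r\ge1$ and $d\ge2$, every Latt\`es map of $\PP^r$ of algebraic degree $d$ with $|j(E)|$ sufficiently large is linearly conjugate to a member of one of finitely many families $\zeta\phi$, with $R=A_r$ or $C_r$ and $\kappa=d$. Consequently, every sequence of such maps with $j(E)\to\infty$ has a subsequence which, in suitable linear coordinates, ultradiscretizes to a tent map of ratio $\sqrt d$ on the alcove of type $A_r$ or $C_r$. All these tent maps occur.
\end{theorem}

\section{Concluding Remarks}

We have extended the correspondence between the Schr\"oder map and the tent map to all tent maps in all dimensions, with estimates valid for all time. For each irreducible type the phase space is Looijenga's weighted projective space, and the Latt\`es maps of the ordinary projective space account for the types $A_r$ and $C_r$. Two questions remain open here. We have a closed formula for $F$ only on $\Delta$; outside, a closed formula would require the leading exponents of further coefficients $c_{i,\lambda}$. Also, Theorem \ref{thm:converse} concerns $\PP^r$ only. A version for weighted projective spaces would have to include the quotients attached to the twisted affine root systems.

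\end{document}
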